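\documentclass{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[square]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\df}[1]{\emph{\textbf{#1}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cst}[1]{\underline{#1}}
\newcommand{\pw}{\pitchfork}
\newcommand{\MCH}{\mathsf{MetCH}}
\newcommand{\MCHD}{\mathsf{MetCHDist}}
\newcommand{\POSCH}{\mathsf{PosComp}}
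\newcommand{\POSCHD}{\mathsf{PosCompDist}}
\newcommand{\FinSup}{[0,1]\text{-}\mathsf{FinSup}}
\newcommand{\NSup}{\mathsf{NSup}}
\newcommand{\NLat}{\mathsf{NLat}}
\newcommand{\modto}{\mathrel{\ooalign{$\longrightarrow$\cr\hidewidth$\circ$\hidewidth\cr}}}

\title{Enriched Stone-type dualities for all continuous t-norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hofmann and Nora embedded a category of metric compact Hausdorff spaces and continuous distributors into the dual of the category of finitely cocomplete $[0,1]$-categories. Their theorem covers two quantale structures on $[0,1]$, assumes that the spaces are cogenerated by the unit interval, and does not identify the image. We turn it into a dual equivalence, valid for every continuous t-norm and all spaces. The dual objects are described by internal axioms, with no hypothesis on the existence of characters, and the equivalence restricts to continuous maps and to partially ordered compact spaces. For the \L{}ukasiewicz tensor the dual objects are exactly the Cauchy-complete distributive $[0,1]$-lattices. Finally, the dual of the category of spaces and maps is a variety if and only if the t-norm is Archimedean, and in this case we give explicit equations.
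\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A duality theorem usually comes in two instalments. First one shows that a functor $\mathsf X\to\mathsf A^\op$ is fully faithful, so that a space can be recovered from its algebra of functions. Then one says which algebras arise. The second step is worth most when the answer mentions neither spaces nor characters. The theorem of \citep{Pri70}, for instance, speaks of \emph{all} bounded distributive lattices, and it is part of its content that they have enough homomorphisms into the two-element chain.

In \citep{HN18}, Hofmann and Nora replace the two-element chain by the unit interval, equipped with a continuous t-norm $\otimes$, on both sides of the dualities of Stone, Priestley and Halmos. Ordered compact spaces become metric compact Hausdorff spaces, continuous relations become continuous $[0,1]$-distributors, and semilattices become finitely cocomplete $[0,1]$-categories. This leads to a functor
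\[
C\colon\MCHD\longrightarrow\FinSup^\op.
\]
They prove that $C$ is fully faithful on the spaces cogenerated by $[0,1]^\op$, provided that $\otimes$ is multiplication or the \L{}ukasiewicz tensor \citep[Theorem~9.10]{HN18}. They obtain a dual \emph{equivalence} only for partially ordered compact spaces, for the same two t-norms, and with algebras which carry further operations and are required to have enough characters \citep[Section~7]{HN18}. The sequel \citep{HN23} restricts the embedding from distributors to maps for the \L{}ukasiewicz tensor. It also names the expected answer: the dual objects should have finite weighted limits and colimits and satisfy some distributive law.

The most recent progress is due to Abbadini and Hofmann. In \citep{AH26} they extend a theorem of \citep{Mat00} to asymmetric metrics and deduce that, for multiplication, every space is cogenerated by $[0,1]^\op$. Their extension theorem gives the same for the \L{}ukasiewicz tensor, so that $C$ is known to be fully faithful in these two cases. Using \citep{AH25}, they also prove that, for multiplication, the dual of the category $\MCH$ of spaces and maps is an infinitary variety. The proof goes through a categorical recognition theorem and does not produce axioms.

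In this paper we carry out both instalments for every continuous t-norm. After recalling the setting in Section~\ref{sec:setting}, we prove in Section~\ref{sec:insertion} an insertion theorem, which shows that $[0,1]^\op$ is always an initial cogenerator. In Section~\ref{sec:functionals} we show that $C$ is always fully faithful. Section~\ref{sec:duality} contains our main result, Theorem~\ref{thm:main}, an equivalence
\[
\MCHD\simeq(\text{uniformly complete normal $[0,1]$-lattices})^\op.
\]
The right-hand side is a full subcategory of $\FinSup$, defined by conditions on suprema and copowers alone. In Section~\ref{sec:maps} we restrict this equivalence to continuous maps and to partially ordered compact spaces. In Section~\ref{sec:equations} we show that the expectation of \citep{HN23} is met literally by the \L{}ukasiewicz tensor:
\[
\MCH\simeq(\text{Cauchy-complete distributive $[0,1]$-lattices})^\op.
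\]
For multiplication the notion of completeness has to be changed, and for non-Archimedean t-norms $CX$ need not have finite weighted limits. We then present $\MCH^\op$ by explicit equations in the two Archimedean cases, with countably many sorts for multiplication. In all other cases we prove that it is not a variety.

Several of our tools have classical ancestors. The insertion theorem is an enriched form of the theorem of \citep{Kat51} and \citep{Ton52}; for symmetric metrics, related extension results are in \citep{Mat00,BY13}. For compact Hausdorff spaces with the discrete metric, the functionals of Section~\ref{sec:functionals} are, up to normalisation, the t-normed integrals characterised in \citep{Rad21}. The description of $CX$ is in the tradition of the translation lattices of \citep{Kap48} and of \citep{Ban83}, and its last step is the lattice approximation argument of \citep{Sto48}, as adapted in \citep{HN18}. Encoding completeness by one operation of countable arity goes back to \citep{Isb82} and \citep{MR17}; we follow the method used for ordered spaces in \citep{Abb19}.

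\section{Finitely cocomplete categories and metric compact Hausdorff spaces}\label{sec:setting}

The material of this section is known, see \citep[Sections~2, 3, 8 and~9]{HN18}.

\begin{assumption}
Throughout, $\otimes$ is a \df{continuous t-norm}: a continuous, monotone, associative and commutative operation on $[0,1]$ with neutral element $1$.
\end{assumption}

We define $\hom$ by $u\otimes v\le w\iff v\le\hom(u,w)$. By continuity of $\otimes$, the map $\hom$ is upper semicontinuous and $u\otimes\hom(u,v)=u\wedge v$. The basic examples are the minimum, multiplication, and the \L{}ukasiewicz tensor $u\odot v=\max(0,u+v-1)$. The idempotents of $\otimes$ form a closed set, and $\otimes$ is \df{Archimedean} if $0$ and $1$ are the only ones.

\begin{theorem}[\citep{Fau55,MS57}]\label{thm:MS}
If $e$ is idempotent and $u\le e\le v$, then $u\otimes v=u$; in particular $e\otimes-=e\wedge-$. Every non-idempotent element lies in an interval $]e,f[$ where $e$ and $f$ are idempotent and $[e,f]$ is isomorphic, as an ordered monoid, to $[0,1]$ with multiplication or with $\odot$.
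\end{theorem}

A \df{$[0,1]$-category} is a set $X$ with a map $X(-,-)\colon X\times X\to[0,1]$ such that $X(x,x)=1$ and $X(x,y)\otimes X(y,z)\le X(x,z)$. It is \df{separated} if $X(x,y)=X(y,x)=1$ implies $x=y$. A \df{$[0,1]$-functor} is a map $g$ with $X(x,y)\le Y(gx,gy)$. A map $h\colon[0,1]\to[0,1]$ is a $[0,1]$-functor for the structure $\hom$ precisely when it is monotone and $u\otimes h(r)\le h(u\otimes r)$ for all $u,r$.

We use the algebraic description of the category $\FinSup$ of separated finitely cocomplete $[0,1]$-categories. An object is a join-semilattice $A$ with bottom $\bot$ and a monoid action $(u,a)\mapsto u\otimes a$ of $[0,1]$, the \df{copowers}, which preserves finite suprema in $a$ and all suprema in $u$. Here $A(a,b)=\max\{u\mid u\otimes a\le b\}$. The morphisms are the maps preserving finite suprema and copowers, so bijective morphisms are isomorphisms. If $A$ has a top element $\top$, we put $\cst u=u\otimes\top$.

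\begin{definition}
A \df{metric compact Hausdorff space} is a separated $[0,1]$-category $X$ with a compact Hausdorff topology for which $X(-,-)$ is upper semicontinuous. With continuous $[0,1]$-functors, these spaces form the category $\MCH$.
\end{definition}

This is equivalent to the category $\mathcal U\text{-}\mathsf{Rep}$ of \citep{HN18}, see \citep{HR18}. For multiplication, $d=-\ln X(-,-)$ identifies it with the category studied in \citep{AH25,AH26}. The minimum gives ultrametrics, and $\odot$ gives metrics $d=1-X(-,-)$ bounded by $1$. The spaces where $X(-,-)$ takes only the values $0$ and $1$ form the category $\POSCH$ of partially ordered compact spaces.

A \df{presheaf} on $X$ is a map $\psi\colon X\to[0,1]$ with $X(x,y)\otimes\psi(y)\le\psi(x)$. Presheaves are closed under pointwise suprema, infima and copowers. The continuous presheaves are the morphisms $X\to[0,1]^\op$; they form an object $CX$ of $\FinSup$ which is a bounded distributive lattice. Further, $VX$ denotes the set of upper semicontinuous maps $\varphi\colon X\to[0,1]$ with $\varphi(x)\otimes X(x,y)\le\varphi(y)$. Each $\varphi\in VX$ defines a morphism
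\[
\Phi_\varphi\colon CX\longrightarrow[0,1],\qquad\psi\longmapsto\sup_{x\in X}\varphi(x)\otimes\psi(x)
\]
in $\FinSup$. Suprema of upper semicontinuous maps over non-empty compact sets are attained, and $\sup\varnothing=0$. For closed $K\subseteq X$, it follows that $X(-,K)=\sup_{y\in K}X(-,y)$ is an upper semicontinuous presheaf and that $X(K,-)=\sup_{y\in K}X(y,-)$ belongs to $VX$.

We need the following facts about the enriched Vietoris monad, see \citep{Hof14} and \citep[Sections~8 and~9]{HN18}.
\begin{itemize}
\item $VX$ is a metric compact Hausdorff space with $VX(\varphi,\varphi')=\inf_x\hom(\varphi'(x),\varphi(x))$. For every $\psi\in CX$, the map $\varphi\mapsto\Phi_\varphi(\psi)$ is continuous.
\item $V$ is part of a monad on $\MCH$. We write $\MCHD$ for its Kleisli category, which is $\mathcal U\text{-}\mathsf{RepDist}$ in \citep{HN18}. Its arrows $\varphi\colon X\modto Y$, the \df{continuous distributors}, are the morphisms $x\mapsto\varphi(x,-)$ from $X$ to $VY$.
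\item The formula $(C\varphi)(\psi)(x)=\Phi_{\varphi(x,-)}(\psi)$ defines a functor $C\colon\MCHD\to\FinSup^\op$. A morphism $g\colon X\to Y$ of $\MCH$ gives the distributor $Y(g-,-)$, and $Cg(\psi)=\psi\circ g$.
\item The category $\POSCHD$ of partially ordered compact spaces and continuous monotone relations is the subcategory of $\MCHD$ given by the $\{0,1\}$-valued spaces and distributors.
\end{itemize}

\section{A Kat\v{e}tov--Tong theorem for $[0,1]$-categories}\label{sec:insertion}

Let $X$ be a metric compact Hausdorff space. For $\varphi\in VX$, the presheaf $\hom(\varphi(-),t)$ is in general not lower semicontinuous. We therefore use a strict variant: for $0<t\le1$, put
\[
\varphi^{[t]}(x)=\sup\{v\in[0,1]\mid\varphi(x)\otimes v<t\}.
\]

\begin{lemma}\label{lem:strict-hom}
The map $\varphi^{[t]}$ is a lower semicontinuous presheaf with $t\le\varphi^{[t]}$ and $\varphi\otimes\varphi^{[t]}\le t$.
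\end{lemma}
\begin{proof}
The inequalities are clear. The set $\{\varphi^{[t]}>r\}$ is the union of the open sets $\{\varphi\otimes v<t\}$ with $v>r$. If $\varphi(y)\otimes v<t$, then $\varphi(x)\otimes X(x,y)\otimes v<t$, hence $X(x,y)\otimes v\le\varphi^{[t]}(x)$. Taking the supremum over $v$ shows that $\varphi^{[t]}$ is a presheaf.
\end{proof}

\begin{theorem}\label{thm:insertion}
Let $\alpha\le\beta$ be presheaves on $X$, with $\alpha$ upper and $\beta$ lower semicontinuous. Then $\alpha\le\psi\le\beta$ for some $\psi\in CX$.
\end{theorem}
\begin{proof}
Let $0\le s<t\le1$. The closed sets $\{\beta\le s\}$ and $\{\alpha\ge t\}$ are disjoint. By normality there are closed sets $K$ and $L$ covering $X$ with $\beta>s$ on $K$ and $\alpha<t$ on $L$. Put
\[
\kappa=X(-,K)\otimes s\qquad\text{and}\qquad\nu=X(L,-)^{[t]}.
\]
Since $\beta$ is a presheaf, $\kappa\le\beta$. Since $\alpha$ is a presheaf, $X(L,x)\otimes\alpha(x)\le\sup_L\alpha<t$ for all $x$, so $\alpha\le\nu$. Also $\kappa\le s<t\le\nu$. Therefore $\alpha'=\alpha\vee\kappa$ and $\beta'=\beta\wedge\nu$ satisfy the hypotheses of the theorem, and
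\[
\alpha\le\alpha'\le\beta'\le\beta,\qquad\alpha'\ge s\text{ on }K,\qquad\beta'\le t\text{ on }L.
\]

Apply this step successively to all pairs $s<t$ of rationals in $[0,1]$. We obtain an increasing sequence $(\alpha_n)$ and a decreasing sequence $(\beta_n)$, and the presheaf $\psi=\sup_n\alpha_n$ satisfies $\alpha_n\le\psi\le\beta_n$ for all $n$. So, for every such pair, $X$ is covered by closed sets $K$ and $L$ with $\psi\ge s$ on $K$ and $\psi\le t$ on $L$. If $\psi(x)>r$, choose $r<s<t<\psi(x)$; then $X\setminus L$ is a neighbourhood of $x$ on which $\psi>r$. If $\psi(x)<r$, choose $\psi(x)<s<t<r$ and use $X\setminus K$. Hence $\psi$ is continuous.
\end{proof}

\begin{corollary}\label{cor:cogenerator}
For all $\varphi\in VX$ and $x,y\in X$,
\[
\varphi(x)=\inf_{\theta\in CX,\ \theta(x)=1}\Phi_\varphi(\theta)
\qquad\text{and}\qquad
X(y,x)=\inf_{\theta\in CX,\ \theta(x)=1}\theta(y)=\inf_{\psi\in CX}\hom(\psi(x),\psi(y)).
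\]
In particular, $[0,1]^\op$ is an initial cogenerator of $\MCH$.
\end{corollary}
\begin{proof}
Clearly $\varphi(x)\le\Phi_\varphi(\theta)$ if $\theta(x)=1$. Let $\varphi(x)<t\le1$. Then $\varphi(z)\otimes X(z,x)<t$ for all $z$, so $X(-,x)\le\varphi^{[t]}$. Any $\theta\in CX$ between these two presheaves has $\theta(x)=1$ and $\Phi_\varphi(\theta)\le t$. This proves the first formula. The second is the case $\varphi=X(y,-)$, and the last infimum lies between the two terms before it. Since $X$ is separated, $CX$ separates points, and by compactness it determines the topology.
\end{proof}

\section{Functional representation of the enriched Vietoris monad}\label{sec:functionals}

The proof of full faithfulness in \citep{HN18} rescales a presheaf by $\hom(s,-)$. This map is discontinuous for a general t-norm, and we replace it by a continuous one at the price of an idempotent error term.

\begin{lemma}\label{lem:cutoff}
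Let $0\le t<v\le1$. There are $s>t$, an idempotent $e<s$ and a continuous $[0,1]$-functor $h=h_{t,v}\colon[0,1]\to[0,1]$ such that $h=1$ on $[v,1]$ and $s\otimes h(r)\le r\vee e$ for all $r$.
\end{lemma}
\begin{proof}
We distinguish two cases.
\begin{enumerate}[label=(\alph*)]
\item If $]t,v[$ contains a non-idempotent $s$, take $e<s<f$ as in Theorem~\ref{thm:MS} and choose $s'$ with $s<s'<v\wedge f$.
\item Otherwise choose $t<e<s<s'<v$ and put $f=s$.
\end{enumerate}
The map $k(r)=\hom(s,r\vee e)$ is a $[0,1]$-functor and equals $1$ on $[s,1]$. On $[0,s[$ it is continuous, with limit $f$ at $s$. Indeed, in case (a) it is computed there inside $[e,f]$, and in case (b) it equals $r\vee e$. Let $h$ agree with $k$ outside $[s,s']$ and increase linearly from $f$ to $1$ on $[s,s']$. Then $h$ is continuous and monotone, $h=1$ on $[v,1]$, and $h\le k$. The last inequality gives $s\otimes h(r)\le r\vee e$.

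It remains to prove $u\otimes h(r)\le h(u\otimes r)$. If $u\otimes r\notin[s,s'[$, then $h(u\otimes r)=k(u\otimes r)\ge u\otimes h(r)$. If $u\otimes r\in[s,s'[$, it suffices to show that $u\otimes r=r$ or $u\le h(u\otimes r)$. In case (a), either $u\le f\le h(u\otimes r)$, or $u>f$; in the latter situation $r<f$ and so $u\otimes r=r$. In case (b), $s'$ is idempotent, so $u\wedge r\in[s,s'[$. Thus $u\wedge r$ is idempotent and $u\otimes r=u\wedge r$. This is either $r$ or $u$, and $u\le h(u)$ on $[s,s']$.
\end{proof}

\begin{definition}
Let $A$ be an object of $\FinSup$ with a top element, $a\in A$ and $t\ge0$. An element $\theta\in A$ is a \df{$t$-witness} for $a$ if
\[
s\otimes\theta\le a\vee\cst e
\]
for some $s\in\mathopen]t,1]$ and some idempotent $e<s$.
\end{definition}

For an Archimedean t-norm this just says $A(\theta,a)>t$. In $CX$, the presheaf $h_{t,v}\psi=h_{t,v}\circ\psi$ is a $t$-witness for $\psi$ which equals $1$ on $\{\psi\ge v\}$. The next lemma will be used for both halves of the duality.

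\begin{lemma}\label{lem:key}
Let $A$ be as above, let $\Phi,\Psi\colon A\to[0,1]$ be morphisms of $\FinSup$, and let $P\subseteq\Psi^{-1}(1)$. Assume that $P$ contains a $t$-witness for $b$ whenever $t<\Psi(b)$. Then, for all $a\in A$,
\[
\Psi(a)\otimes\inf_{\theta\in P}\Phi(\theta)\le\Phi(a).
\]
\end{lemma}
\begin{proof}
Write $w$ for the infimum and suppose that $\Phi(a)<q<\Psi(a)\otimes w$. Let $f$ be the least idempotent with $f\ge q$, and put $b=f\otimes a$. For each $t<\Psi(b)$ there are $\theta\in P$, $s>t$ and an idempotent $e<s$ with $s\otimes\theta\le b\vee\cst e$. Applying $\Psi$ gives $s\le f\vee e$. Hence $e<s\le f$, and so $e<q$. Applying $\Phi$ gives
\[
s\otimes w\le\Phi(a)\vee e<q.
\]
If $q<f$, then $\Psi(b)\otimes w=f\wedge(\Psi(a)\otimes w)>q$. We can then choose $t$ with $t\otimes w>q$, a contradiction. If $q=f$, then $\Psi(b)=f\le w$, and we choose $t=\Phi(a)$. Now $s\otimes w=s$ because $s\le f\le w$, hence $s\le t\vee e$, again a contradiction.
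\end{proof}

\begin{proposition}\label{prop:riesz}
For every metric compact Hausdorff space $X$, the map $\varphi\mapsto\Phi_\varphi$ is a bijection from $VX$ to $\FinSup(CX,[0,1])$.
\end{proposition}
\begin{proof}
It is injective by Corollary~\ref{cor:cogenerator}. Given a morphism $\Phi$, put $\varphi(x)=\inf\{\Phi(\theta)\mid\theta(x)=1\}$. By Lemma~\ref{lem:cutoff}, we can apply Lemma~\ref{lem:key} to $\Psi=\ev_x$ and $P=\{\theta\mid\theta(x)=1\}$. This gives $\varphi(x)\otimes\psi(x)\le\Phi(\psi)$ for all $\psi\in CX$. Consequently
\[
\varphi=\inf_{\psi\in CX}\hom(\psi(-),\Phi(\psi)).
\]
As an infimum of elements of $VX$, $\varphi$ belongs to $VX$, and $\Phi_\varphi\le\Phi$.

The reverse inequality is a compactness argument, as in \citep[Proposition~9.9]{HN18}. Both sides preserve copowers and $r\otimes u\to u$ as $r\to1$, so we may assume that $\psi<1$ everywhere. Let $u>\Phi_\varphi(\psi)$. For each $x$ choose $\theta_x\in CX$ with $\theta_x(x)=1$ and $v_x>\psi(x)$ such that $v_x\otimes\Phi(\theta_x)<u$. The open sets $\{\psi<v_x\otimes\theta_x\}$ cover $X$. Thus $\psi$ is below a finite supremum of presheaves $v_x\otimes\theta_x$, and $\Phi(\psi)\le u$.
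\end{proof}

\begin{theorem}\label{thm:ff}
For every continuous t-norm, the functor $C\colon\MCHD\to\FinSup^\op$ is fully faithful.
\end{theorem}
\begin{proof}
Let $F\colon CY\to CX$ be a morphism. For each $x$ there is a unique $\varphi(x,-)\in VY$ with $\Phi_{\varphi(x,-)}=\ev_x\circ F$. We must show that $x\mapsto\varphi(x,-)$ is a morphism $X\to VY$. The continuous maps $\varphi'\mapsto\Phi_{\varphi'}(\psi)$ separate the points of the compact space $VY$, so they determine its topology. Their composites with $x\mapsto\varphi(x,-)$ are the continuous maps $F\psi$. Finally, by Corollary~\ref{cor:cogenerator},
\[
X(x,x')\otimes\varphi(x',y)\le\inf_{\theta(y)=1}X(x,x')\otimes F\theta(x')\le\inf_{\theta(y)=1}F\theta(x)=\varphi(x,y).\qedhere
\]
\end{proof}

\section{The dual of the category of continuous distributors}\label{sec:duality}

We now identify the image of $C$. By a \df{$[0,1]$-lattice} we mean an object $A$ of $\FinSup$ whose underlying ordered set is a bounded distributive lattice. For such an $A$ we introduce the following notation.
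\begin{itemize}
\item $N$ is the lattice ideal generated by the elements $\cst w$ with $w<1$.
\item $\theta\preceq\chi$ means that $\theta\le\chi\vee\cst w$ for some $w<1$.
\item For $t\ge0$, $J_t(a)$ is the lattice ideal generated by $N$ and the $t$-witnesses for $a$.
\end{itemize}
The ideal $J_t(a)$ plays the role of the open set $\{a>t\}$. It increases with $a$, decreases with $t$, and equals $N$ for $t\ge1$. Directly from the definition,
\begin{equation}\label{eq:J}
a\in J_t(a)\qquad\text{and}\qquad J_t(a)=\bigcup_{v>t}J_v(a)\qquad(t<1).
\end{equation}
We also consider the pseudometric
\[
\rho(a,b)=\inf\{\eps>0\mid J_{t+\eps}(a)\subseteq J_t(b)\text{ and }J_{t+\eps}(b)\subseteq J_t(a)\text{ for all }t\ge0\}.
\]

\begin{definition}
A $[0,1]$-lattice $A$ is \df{normal} if the following conditions hold for all $a,b\in A$ and $s,t,u\in[0,1]$.
\begin{description}[font=\normalfont,labelindent=\parindent]
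\item[(Join)] $J_t(a\vee b)$ is the ideal generated by $J_t(a)\cup J_t(b)$.
\item[(Cop)] $J_t(u\otimes a)=J_{\hom(u,t)}(a)$.
\item[(Int)] If $s<t$, there is some $\theta\in J_s(a)$ such that $\chi\preceq\theta$ for all $\chi\in J_t(a)$.
\end{description}
It is \df{uniformly complete} if $\rho$ is a complete metric. We write $\NSup$ for the full subcategory of $\FinSup$ defined by the uniformly complete normal $[0,1]$-lattices.
\end{definition}

The first two conditions are distributive laws for the two kinds of finite weighted colimits. The third provides an approximate substitute for powers.

In $CX$, compactness gives the following observation:
\begin{equation}\label{eq:preceq}
\text{if $\chi=1$ on an open set containing $\theta^{-1}(1)$, then $\theta\preceq\chi$.}
\end{equation}

\begin{lemma}\label{lem:JCX}
For $\psi,\psi'\in CX$ and $s,t\ge0$,
\[
J_t(\psi)=\{\theta\in CX\mid\theta^{-1}(1)\subseteq\{\psi>t\}\},
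\]
and $J_t(\psi)\subseteq J_s(\psi')$ if and only if $\{\psi>t\}\subseteq\{\psi'>s\}$.
\end{lemma}
\begin{proof}
The right-hand side is an ideal containing $N$ and every $t$-witness for $\psi$. Let $\theta$ belong to it. If $t\ge1$, then $\theta\in N$. Otherwise, by compactness, $\theta^{-1}(1)\subseteq\{\psi>v\}$ for some $v\in\mathopen]t,1]$, and $\theta\preceq h_{t,v}\psi$ by \eqref{eq:preceq}. Thus $\theta\in J_t(\psi)$. For the second assertion note that, if $v=\psi(x)>t$, then $h_{t,v}\psi$ belongs to $J_t(\psi)$ and equals $1$ at $x$.
\end{proof}

\begin{proposition}\label{prop:necessary}
The $[0,1]$-lattice $CX$ is normal and uniformly complete, and $\rho$ is the supremum metric.
\end{proposition}
\begin{proof}
For (Join), let $t<1$ and $\theta\in J_t(\psi\vee\psi')$. Then $\theta\in J_v(\psi\vee\psi')$ for some $v\in\mathopen]t,1]$, and $\theta\preceq h_{t,v}\psi\vee h_{t,v}\psi'$ by \eqref{eq:preceq}. The other inclusion and the case $t=1$ are trivial. Condition (Cop) follows from $\{u\otimes\psi>t\}=\{\psi>\hom(u,t)\}$, and for (Int) we take $\theta=h_{s,t}\psi$. By Lemma~\ref{lem:JCX}, $\rho$ is the supremum metric. Since $\otimes$ is continuous, $CX$ is closed under uniform limits.
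\end{proof}

For the converse, let $A$ be a normal $[0,1]$-lattice. Let $S$ be the set of prime filters of $A$ which are disjoint from $N$. It is a closed subset of $\{0,1\}^A$, hence a compact space. For $a\in A$ define
\[
\hat a\colon S\longrightarrow[0,1],\qquad P\longmapsto\sup\{t\mid P\cap J_t(a)\ne\varnothing\}.
\]
By \eqref{eq:J} and primeness,
\begin{equation}\label{eq:hat}
\hat a(P)>t\iff P\cap J_t(a)\ne\varnothing\iff P\text{ contains a $t$-witness for }a.
\end{equation}

\begin{lemma}\label{lem:hat}
Let $A$ be a normal $[0,1]$-lattice.
\begin{enumerate}
\item For $P\in S$, the map $x_P\colon A\to[0,1]$, $a\mapsto\hat a(P)$, is a morphism of $\FinSup$ with $P\subseteq x_P^{-1}(1)$.
\item Every $\hat a$ is continuous.
\item $\rho(a,b)=\sup_{P\in S}|\hat a(P)-\hat b(P)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eq:hat} and (Join), $x_P$ preserves binary suprema. By (Cop), $x_P(u\otimes a)>t$ is equivalent to $x_P(a)>\hom(u,t)$, that is, to $u\otimes x_P(a)>t$. So $x_P$ preserves copowers, and in particular $\bot=0\otimes\bot$. If $a\in P$, then $x_P(a)=1$ by \eqref{eq:J}.

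(2) By \eqref{eq:hat}, the sets $\{\hat a>t\}$ are open. For $s<t$, condition (Int) provides a clopen set $\{P\mid\theta\in P\}$ between $\{\hat a>t\}$ and $\{\hat a>s\}$. Hence $\{\hat a\ge r\}$ is an intersection of clopen sets.

(3) By the prime ideal theorem, an ideal containing $N$ is determined by the members of $S$ which meet it. Therefore $J_{t+\eps}(a)\subseteq J_t(b)$ is equivalent to $\{\hat a>t+\eps\}\subseteq\{\hat b>t\}$. This holds for all $t\ge0$ exactly when $\hat a\le\hat b+\eps$.
\end{proof}

\begin{proposition}\label{prop:dense}
For every normal $[0,1]$-lattice $A$ there are a metric compact Hausdorff space $X$ and a morphism $A\to CX$ in $\FinSup$ which is isometric for $\rho$ and has dense image.
\end{proposition}
\begin{proof}
Let $X=\{x_P\mid P\in S\}\subseteq[0,1]^A$, a compact set by Lemma~\ref{lem:hat}, and put
\[
X(y,x)=\inf_{a\in A}\hom(x(a),y(a)).
\]
Then $X$ is a metric compact Hausdorff space, and $\tilde a(x)=x(a)$ defines an isometric morphism $A\to CX$, $a\mapsto\tilde a$.

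Let $\psi\in CX$ and $\eps>0$, and fix $x=x_P$. For $y\in X$, Lemma~\ref{lem:key} applies to $\Psi=x$ and $\Phi=y$ by \eqref{eq:hat}. It gives $\inf_{\theta\in P}y(\theta)\le X(y,x)$, and therefore
\[
\inf_{\theta\in P}\psi(x)\otimes y(\theta)\le\psi(x)\otimes X(y,x)\le\psi(y).
\]
So the open sets $\{\psi(x)\otimes\tilde\theta<\psi+\eps\}$ with $\theta\in P$ cover $X$. They form a directed family because $P$ is a filter, hence one of them is $X$. For the corresponding $\theta$, the element $b_x=\psi(x)\otimes\theta$ of $A$ satisfies
\[
\tilde b_x<\psi+\eps\qquad\text{and}\qquad\tilde b_x(x)=\psi(x).
\]
Finitely many of the open sets $\{\tilde b_x>\psi-\eps\}$ cover $X$. The supremum $b$ of the corresponding elements $b_x$ satisfies $|\tilde b-\psi|<\eps$.
\end{proof}

If $A$ is uniformly complete, this morphism is injective and has closed image, so it is an isomorphism. Together with Theorem~\ref{thm:ff} and Proposition~\ref{prop:necessary}, this proves our main result.

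\begin{theorem}\label{thm:main}
For every continuous t-norm, $C$ induces an equivalence
\[
\MCHD\simeq\NSup^\op.
\]
In particular, an object of $\FinSup$ is isomorphic to some $CX$ if and only if it is a uniformly complete normal $[0,1]$-lattice.
\end{theorem}

\section{Continuous maps and partially ordered compact spaces}\label{sec:maps}

In the two-valued theory, maps correspond to the morphisms preserving finite infima. Here this condition is too weak. For $\otimes=\wedge$ and the two-element chain $Y$, we have $CY=\{(p,q)\mid p\ge q\}$. The morphism $(p,q)\mapsto q\vee(p\wedge\frac12)$ preserves finite infima but is not an evaluation.

\begin{definition}
A morphism $F\colon A\to B$ of $\NSup$ is \df{strict} if, for all $a\in A$, $t\ge0$ and $\chi\in J_t(Fa)$, there is some $\theta\in J_t(a)$ with $\chi\preceq F\theta$. We write $\NLat$ for the subcategory of $\NSup$ whose morphisms are strict and preserve finite infima, including $\top$.
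\end{definition}

\begin{proposition}\label{prop:strict}
Let $\varphi\colon X\modto Y$ be a continuous distributor, $F=C\varphi$ and $K_x=\{y\mid\varphi(x,y)=1\}$. The following assertions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $F$ is strict.
\item $F\psi(x)=\sup_{y\in K_x}\psi(y)$ for all $\psi\in CY$ and $x\in X$.
\item $\varphi(x,-)=Y(K_x,-)$ for all $x\in X$.
\end{enumerate}
\end{proposition}
\begin{proof}
The set $K_x$ is closed, and (ii) is equivalent to (iii) by Proposition~\ref{prop:riesz}. The supremum defining $F\theta(x)$ is attained, so $F\theta(x)=1$ exactly when $\theta$ takes the value $1$ on $K_x$.

Assume (i) and let $F\psi(x)>t$. Choose $\chi\in J_t(F\psi)$ with $\chi(x)=1$, and then $\theta\in J_t(\psi)$ with $\chi\preceq F\theta$. We get $F\theta(x)=1$, so $\theta(y)=1$ for some $y\in K_x$, and then $\psi(y)>t$. This proves ``$\le$'' in (ii), and ``$\ge$'' always holds.

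Assume (ii) and let $\chi\in J_t(F\psi)$, where we may suppose $t<1$. Then $\chi\in J_v(F\psi)$ for some $v\in\mathopen]t,1]$. By (ii), $F(h_{t,v}\psi)=1$ on $\{F\psi>v\}$, so $\chi\preceq F(h_{t,v}\psi)$ by \eqref{eq:preceq}.
\end{proof}

\begin{theorem}\label{thm:maps}
For every continuous t-norm, $C$ induces an equivalence $\MCH\simeq\NLat^\op$.
\end{theorem}
\begin{proof}
For $g\colon X\to Y$ in $\MCH$, the morphism $Cg$ preserves finite infima and satisfies (ii) above. It determines $g$ because $CY$ separates points.

Conversely, let $F=C\varphi\colon CY\to CX$ be in $\NLat$, and let $x\in X$. The set $\{\theta\mid F\theta(x)=1\}$ is a filter. For $\theta$ in this filter, the closed sets $K_x\cap\theta^{-1}(1)$ are non-empty and form a codirected family, so they have a common point $g(x)$. If $z\in K_x$, then $\theta(z)=1$ implies $\theta(g(x))=1$. Hence $Y(g(x),z)=1$ by Corollary~\ref{cor:cogenerator}, and $\psi(z)\le\psi(g(x))$ for all $\psi\in CY$. By (ii), $F\psi=\psi\circ g$. Since the cone $CY$ is initial, $g$ is a morphism. Essential surjectivity follows from Theorem~\ref{thm:main}, as isomorphisms of $\NSup$ lie in $\NLat$.
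\end{proof}

To single out the ordered spaces we use one more condition.
\begin{description}[font=\normalfont,labelindent=\parindent]
\item[(Ord)] For all $a\in A$ and $0\le s<t\le1$ there is some $b\in A$ with $J_0(b)\subseteq J_s(a)$ and $J_t(a)\subseteq J_r(b)$ for all $r<1$.
\end{description}

\begin{corollary}
For every continuous t-norm, $\POSCHD$ is dually equivalent to the category of objects of $\NSup$ satisfying {\normalfont(Ord)} and strict morphisms. The category $\POSCH$ is dually equivalent to the full subcategory of $\NLat$ on the same objects.
\end{corollary}
\begin{proof}
In $CX$, condition (Ord) asks for some $b$ which is $0$ on $\{a\le s\}$ and $1$ on $\{a>t\}$. If $X$ is $\{0,1\}$-valued, we obtain $b$ by composing $a$ with a suitable monotone continuous map. Conversely, assume (Ord) and let $X(y,x)<1$. There is some $a\in CX$ with $a(y)<a(x)=1$, hence some $b\in CX$ with $b(y)=0$ and $b(x)=1$. Thus $X(y,x)=0$. Finally, a distributor between $\{0,1\}$-valued spaces is $\{0,1\}$-valued exactly when it satisfies Proposition~\ref{prop:strict}(iii).
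\end{proof}

\section{Distributive $[0,1]$-lattices and equational presentations}\label{sec:equations}

By Theorem~\ref{thm:MS}, the Archimedean t-norms are, up to isomorphism, multiplication and $\odot$. For these two, normality can be replaced by identities between finite weighted limits and colimits. Recall that the \df{power} $a\pw u$ is characterised by $b\le a\pw u\iff u\otimes b\le a$. A $[0,1]$-lattice with powers has all finite weighted limits, and they are built from powers and finite infima. We have $(a\pw u)\pw v=a\pw(u\otimes v)$.

\begin{definition}
A $[0,1]$-lattice is \df{distributive} if it has powers and satisfies the following identities.
\begin{description}[font=\normalfont,labelindent=\parindent]
\item[(Dist)] $u\otimes(a\wedge b)=(u\otimes a)\wedge(u\otimes b)$ and $(a\vee b)\pw u=(a\pw u)\vee(b\pw u)$.
\item[(Div)] $u\otimes(a\pw u)=a\wedge\cst u$ and $(u\otimes a)\pw u=a\vee\cst{\hom(u,0)}$.
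\end{description}
For $0<\eps<1$ we write $a\approx_\eps b$ if $(1-\eps)\otimes a\le b\vee\cst\eps$ and $(1-\eps)\otimes b\le a\vee\cst\eps$.
\end{definition}

For multiplication and $\odot$, the maps $\hom(u,-)$ are continuous and the identities above hold in $[0,1]$. Hence every $CX$ is distributive, with powers computed pointwise.

\begin{proposition}\label{prop:dist}
Let $\otimes$ be multiplication or $\odot$. Every distributive $[0,1]$-lattice is normal, and
\[
\rho(a,b)<\eps^2\implies a\approx_\eps b\implies\rho(a,b)\le2\eps.
\]
\end{proposition}
\begin{proof}
Here $J_t(a)$ is generated by $N$ and the elements $a\pw s$ with $s>t$, which increase as $s$ decreases. So (Join) follows from (Dist), and (Int) holds with $\theta=a\pw t$.

If $u<s$, then $u=s\otimes w$ with $w=\hom(s,u)<1$, and (Div) gives $\cst u\pw s=\cst w\in N$. Therefore $J_t(u\otimes a)=N$ for $u\le t$, which is (Cop) in this case. Let $u>t$ and $t'=\hom(u,t)<1$. For $r>t'$ we have $u\otimes r>t$, and $u\otimes r\to t$ as $r\to t'$. Moreover,
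\[
(u\otimes a)\pw(u\otimes r)=(a\vee\cst{\hom(u,0)})\pw r=(a\pw r)\vee(\cst{\hom(u,0)}\pw r).
\]
The last term is in $N$ since $\hom(u,0)\le t'<r$. This proves (Cop).

We can now use Lemma~\ref{lem:hat}. Put $u=1-\eps$ and note that $v-\eps\le u\otimes v\le uv$ for all $v\in[0,1]$. If $u\otimes a\le b\vee\cst\eps$, it follows that $\hat a\le\hat b+2\eps$. This gives the second implication.

For the first, suppose that $c=u\otimes a\not\le b\vee\cst\eps$. Choose a prime filter $Q$ containing $c$ but neither $b$ nor $\cst\eps$. Then $r=\inf\{v\mid\cst v\in Q\}$ satisfies $\eps\le r\le u$. Put
\[
P=\{\theta\in A\mid v\otimes\theta\in Q\text{ for all }v\in\mathopen]r,1]\}.
\]
By (Dist), $P$ is a filter. If $w<1$, then $r\otimes w<r$, so $v\otimes w<r$ for some $v>r$, and $\cst w\notin P$. If $v_i\otimes\theta_i\notin Q$ for $i=1,2$, then $(v_1\wedge v_2)\otimes(\theta_1\vee\theta_2)\notin Q$. Hence $P\in S$.

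For $s>r$ we have $s\otimes(b\pw s)\le b\notin Q$, so $b\pw s\notin P$. Thus $\hat b(P)\le r$. For $v>r$ we have
\[
v\otimes(c\pw r)\ge v\otimes(c\pw v)=c\wedge\cst v\in Q,
\]
so $c\pw r\in P$ and $r\le\hat c(P)\le(1-\eps)\hat a(P)$. Therefore $\hat a(P)-\hat b(P)\ge\eps\,\hat a(P)\ge\eps^2$.
\end{proof}

\begin{theorem}\label{thm:arch}
Let $\otimes$ be multiplication or $\odot$. The objects of $\NSup$ are the distributive $[0,1]$-lattices for which the uniformity generated by the relations $\approx_\eps$ is separated and complete. The morphisms of $\NLat$ are the $[0,1]$-functors preserving finite weighted limits and colimits. For $\odot$, the objects are precisely the Cauchy-complete distributive $[0,1]$-lattices.
\end{theorem}
\begin{proof}
The first assertion follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:dist}. Every $Cg$ preserves finite weighted limits, and a morphism preserving powers is strict by the description of $J_t$ above. This gives the second assertion.

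For $\odot$, Cauchy-completeness means completeness of the metric $d(a,b)=1-(A(a,b)\wedge A(b,a))$, see \citep{Law73}. If $d(a,b)\le\eps$, then $a\approx_\eps b$. If $a\approx_\eps b$, then $d(a,b)\le2\eps$, as we see by applying $(1-\eps)\odot-$ and using $(1-\eps)\odot\eps=0$.
\end{proof}

\begin{remark}
Up to isomorphism, the last assertion holds for no other continuous t-norm. For multiplication, consider the continuous maps $[0,1]\to[0,1]$ which are either strictly positive or identically $0$. They form a Cauchy-complete distributive $[0,1]$-lattice which is not uniformly complete. If there is an idempotent $e$ with $0<e<1$, let $X$ be the unit interval with $X(x,y)=0$ for $x\ne y$. There is no largest continuous $\theta$ with $e\wedge\theta\le\mathrm{id}$, so $CX$ does not have powers.
\end{remark}

We turn to equations, first for $\odot$. Put $u_n=1-2^{-n}$ for $n\ge0$, and define terms in the variables $a_1,a_2,\dots$ by
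\[
\mu_1=a_1,\qquad\mu_{n+1}=(a_{n+1}\wedge(\mu_n\pw u_n))\vee(u_n\odot\mu_n).
\]
Let $\mathsf L$ be the variety of bounded distributive lattices with unary operations $u\odot-$ and $-\pw u$ for $u\in[0,1]$, and one operation $\lambda$ of countable arity, subject to (Dist), (Div) and
\begin{gather*}
1\odot a=a,\qquad0\odot a=\bot,\qquad u\odot a\le a,\\
u\odot(v\odot a)=(u\odot v)\odot a,\qquad u\odot(a\vee b)=(u\odot a)\vee(u\odot b),\\
u_{n-1}\odot\mu_n\le\lambda(a_1,a_2,\dots)\le\mu_n\pw u_{n-1}\qquad(n\ge1),\\
\lambda(a,a,\dots)=a,\qquad\lambda(a\wedge(b\pw u_1),a\wedge(b\pw u_2),\dots)=a\wedge b.
\end{gather*}

\begin{theorem}\label{thm:L}
For the \L{}ukasiewicz tensor, $\MCH^\op\simeq\mathsf L$.
\end{theorem}
\begin{proof}
In a distributive $[0,1]$-lattice, $d(a,b)\le2^{-n}$ means $u_n\odot a\le b\le a\pw u_n$. Hence $d(\mu_n,\mu_{n+1})\le2^{-n}$. Moreover, $\mu_n=a_n$ for all $n$ if $d(a_n,a_{n+1})\le2^{-n}$ for all $n$. It follows that $CX$ is an algebra of $\mathsf L$ with $\lambda=\lim_n\mu_n$.

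Conversely, let $A$ be in $\mathsf L$. By (Div), $u\odot-$ is left adjoint to $-\pw u$. The map $u\mapsto u\odot a$ is monotone, since $v\le u$ implies $v=\hom(u,v)\odot u$. If $u_n\odot a\le b$ for all $n$, then $a\le b\pw u_n$ for all $n$, and the last two equations give $a=a\wedge b$. Now let $u>0$ and assume that $v\odot a\le b$ for all $v<u$. Since $u_n\odot u<u$, we get $u\odot a\le b$. So $u\mapsto u\odot a$ preserves suprema, and $A$ is a distributive $[0,1]$-lattice.

The remaining axioms for $\lambda$ force $\lambda=\lim_n\mu_n$. Every Cauchy sequence has a subsequence with $d(a_n,a_{n+1})\le2^{-n}$, so $A$ is Cauchy-complete. A map preserving the finitary operations is non-expansive for $d$, hence it preserves $\lambda$. Now apply Theorems~\ref{thm:maps} and~\ref{thm:arch}.
\end{proof}

For multiplication, let $\mathsf M$ be the following variety with sorts $n=0,1,2,\dots$. An algebra consists of algebras $B_n$ of $\mathsf L$ and maps $H_n\colon B_n\to B_{n+1}$ and $D_n\colon B_{n+1}\to B_n$ satisfying
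\begin{align*}
D_nH_na&=a,&H_n(a\vee a')&=H_na\vee H_na',\\
H_nD_nb&=b\wedge\cst{1/2},&H_n(u\odot a)&=\tfrac{1+u}2\odot H_na.
\end{align*}

\begin{theorem}\label{thm:M}
For multiplication, $\MCH^\op\simeq\mathsf M$.
\end{theorem}
\begin{proof}
We use additive notation. For $\odot$, a space is a pair $(X,d)$ with a lower semicontinuous separated metric $d\le1$, and $CX$ consists of the continuous $\psi\colon X\to[0,1]$ with $\psi(y)-\psi(x)\le d(x,y)$. Put $X'=(X,\min(2d,1))$. Equip $\{\psi\in CX\mid\psi\le\frac12\}$ with the action $(u,\psi)\mapsto\frac{1+u}2\odot\psi$. Then $\psi\mapsto2\psi$ is an isomorphism from this object to $CX'$, natural in $X$.

The four equations say that $H_n$ is an isomorphism of $\FinSup$ from $B_n$ onto $\{b\in B_{n+1}\mid b\le\cst{1/2}\}$ with this action, and that $D_nb=H_n^{-1}(b\wedge\cst{1/2})$. By Theorem~\ref{thm:L}, $\mathsf M$ is therefore dual to the category of sequences of $\odot$-spaces $X_n$ with isomorphisms $X_n\cong X_{n+1}'$. Such a sequence amounts to one compact Hausdorff space with metrics $d_n$ satisfying $d_n=\min(2d_{n+1},1)$. These families correspond bijectively to the lower semicontinuous separated metrics $d$ with values in $[0,\infty]$, by
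\[
d=\sup_n2^nd_n\qquad\text{and}\qquad d_n=\min(2^{-n}d,1).
\]
A map is non-expansive for $d$ exactly when it is so for every $d_n$.
\end{proof}

Our last result shows that no equational presentation exists in the remaining cases, in any signature. For multiplication, its ``if'' part is the main theorem of \citep{AH26}, where a single-sorted variety is obtained.

\begin{theorem}
The category $\MCH^\op$ is equivalent to a variety, possibly infinitary and many-sorted, if and only if $\otimes$ is Archimedean.
\end{theorem}
\begin{proof}
The Archimedean case is covered by Theorems~\ref{thm:L} and~\ref{thm:M}. Let $e$ be idempotent with $0<e<1$, and let $E=\{p,q\}$ with $E(p,q)=E(q,p)=e$. For every space $Z$, the points $p,q\colon1\to E$ identify $\MCH(E,Z)$ with
\[
R_Z=\{(z,z')\mid Z(z,z')\wedge Z(z',z)\ge e\}.
\]
This is an equivalence relation because $e\otimes e=e$. Hence $(p,q)$ is an internal equivalence relation in $\MCH^\op$. In a variety it would be a kernel pair, that is, $(p,q)$ would be the cokernel pair of some $W\to1$ in $\MCH$. Since $p\ne q$, the space $W$ would be empty, and then $R_Z=Z\times Z$ for every $Z$. This fails for $Z=[0,1]^\op$, where $(0,1)\notin R_Z$.
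\end{proof}

\end{document}
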